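# A short self-contained proof of Putterman's bounds for spherical cubature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short and complete proof of Putterman's theorem on the minimum of $\sum_i w_i^\theta$ over spherical cubature formulas. It includes the high-dimensional upper bound, which the original proof imports from Kuperberg. It needs no reproducing kernels, Gauss quadrature, averaging-set theorem or BCH codes. In a separate supplement we lower the exponent of that upper bound from $2k-1$ to $\lfloor 3k/2\rfloor$, where the strength is $2k$ or $2k+1$.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on $S=S^{n-1}\subset\mathbb R^n$. A *cubature measure of strength $t$* is a probability measure $\nu=\sum_i w_i\delta_{x_i}$ on $S$ that agrees with $\sigma$ on all polynomials of degree at most $t$. Its atoms $x_i$ are distinct, finite or countable in number, and have weights $w_i>0$. For $0\le\theta<1$, let $\Theta(t,\theta,n)$ be the infimum of
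$$\|\nu\|_\theta=\sum_i w_i^\theta$$
over these measures. Hang and Wang [HW] showed that $\Theta$ governs the Sobolev constant under moment constraints.

Throughout, $n,t\ge1$ and $k=\lfloor t/2\rfloor$.

**Theorem 1** (Putterman [P, Theorem 1.2]).

1. *$\Theta(3,\theta,n)=(2n)^{1-\theta}$. The minimizers are exactly the uniform measures on $\{\pm u_1,\dots,\pm u_n\}$, where $u_1,\dots,u_n$ is an orthonormal basis.*
2. *For each $t\ge2$ there are $c,C>0$ such that, for all $n$ and $\theta$,*
$$(cn^{k})^{1-\theta}\le\Theta(t,\theta,n)\le(Cn^{2k-1})^{1-\theta}.$$
3. *For each $n$ there are $c,C>0$ such that, for all $t$ and $\theta$,*
$$(ct^{n-1})^{1-\theta}\le\Theta(t,\theta,n)\le(Ct^{n-1})^{1-\theta}.$$

The condition $t\ge2$ in part 2 is tacit in [P]. For $t=1$ the upper bound would contradict $\Theta\ge1$, and the lower bound is trivial.

### Previous proofs

Putterman bounds each weight using reproducing kernels and their invariance. He obtains part 1 from a hemisphere argument and an induction on the dimension. Zhou and Zou [ZZ, Lemma 2.2] shortened part 1 to a test against one cubic polynomial, and we use their argument.

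The hardest ingredient is the existence of cubature measures with $O_t(n^{2k-1})$ atoms, which [P] quotes from Kuperberg [K1]. His proof has three stages.

- Take an equal-weight quadrature for the Gaussian measure on the line. It comes from the Seymour–Zaslavsky theorem [SZ], or from a perturbation of Gauss quadrature.
- Thin its $n$-th power with a BCH code, built from traces of polynomials over an extension field.
- Project radially to the sphere.

Dillon [D] and Nozaki and Sawa [NS] obtain the same exponent by the same plan, with their own constructions for the second stage. It is the best general exponent that I know in the literature. Special constructions give $O(n^2)$ atoms for $t\le5$ [K1] and $O(n^4)$ atoms for $t\le7$ [K2].

### What is new

We keep Kuperberg's plan and Putterman's idea of bounding each weight, but replace the supporting theory with three direct arguments.

- **The equal-weight quadrature** is obtained by applying a polynomial to a Gaussian sample. We perturb the Gaussian variable itself, so no initial quadrature rule is needed. The only thing to check is that a polynomial orthogonal to itself is zero.
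- **The thinning** uses Varshamov's classical greedy choice of vectors modulo a prime [V]. No extension field or algebraic code is needed.
- **The weight bound** is the average of the trace of a rank-one quadratic form. No kernel is constructed, and even and odd strengths are treated together.

Section 2 is the entire proof of Theorem 1. Beyond linear algebra, its tools are Carathéodory's theorem, the implicit function theorem and the law of large numbers.

Section 3, which is not needed for Theorem 1, proves the following strengthening. To my knowledge it is new for $t\ge8$.

**Theorem 2.** *For each $t\ge2$ there is a constant $C$ such that every $S^{n-1}$ carries a cubature measure of strength $t$ with at most $Cn^{\lfloor 3k/2\rfloor}$ atoms. Hence $\Theta(t,\theta,n)\le(Cn^{\lfloor3k/2\rfloor})^{1-\theta}$.*

## 2. Proof of Theorem 1

If all weights of $\nu$ are at most $1/D$, then
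$$\|\nu\|_\theta=\sum_i w_i\,w_i^{\theta-1}\ge D^{1-\theta},\tag{1}$$
with equality only if all weights equal $1/D$. If $\nu$ has $N$ atoms, concavity gives $\|\nu\|_\theta\le N^{1-\theta}$. So it suffices to bound weights and to construct measures with few atoms.

### 2.1. Both lower bounds

Let $w$ be a weight of a cubature measure of strength $t$. An orthogonal map moves the corresponding atom to any prescribed $y\in S$ and preserves the strength. Therefore
$$w\,p(y)^2\le\int p^2\,d\sigma\qquad(y\in S)\tag{2}$$
for every homogeneous polynomial $p$ of degree $k$. With the $L^2(\sigma)$ norm, these polynomials form a Euclidean space of dimension $D=\binom{n+k-1}{k}$.

The quadratic form $p\mapsto w\,p(y)^2$ has rank one, so by (2) its trace is at most $1$. Its average over $y$ is $p\mapsto w\|p\|^2$, whose trace is $wD$. Hence $w\le1/D$. The lower bounds in parts 2 and 3 follow from (1), because
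$$D\ge\frac{n^k}{k!}\qquad\text{and}\qquad D\ge\frac{(k+1)^{n-1}}{(n-1)!}\ge\frac{(t/2)^{n-1}}{(n-1)!}.$$

### 2.2. Strength three

The polynomial $h(s)=s^2(1+s)$ is nonnegative on $[-1,1]$ and vanishes only at $0$ and $-1$. For each atom $x_i$ of a cubature measure of strength $3$,
$$2w_i\le\sum_j w_j\,h(\langle x_j,x_i\rangle)=\int h(\langle x,x_i\rangle)\,d\sigma(x)=\frac1n.$$
Thus $\|\nu\|_\theta\ge(2n)^{1-\theta}$ by (1).

If equality holds, there are $2n$ atoms of weight $1/(2n)$, and the display forces any two of them to be orthogonal or antipodal. They lie on at most $n$ mutually orthogonal lines, so they are $\pm u_1,\dots,\pm u_n$ for an orthonormal basis.

Conversely, the uniform measure on such a set has vanishing odd moments and second moments $\delta_{ij}/n$. It therefore has strength $3$, and it attains the bound.

### 2.3. The upper bound in fixed dimension

On $S$ we have $x_n^2=1-x_1^2-\dots-x_{n-1}^2$. So the polynomials of degree at most $t$ are spanned on $S$ by $1$ and $N-1$ other monomials, where
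$$N\le2(t+1)^{n-1}\le2^nt^{n-1}.$$
Let $\Phi:S\to\mathbb R^{N-1}$ list these other monomials. The mean $\int\Phi\,d\sigma$ lies in the convex hull of the compact set $\Phi(S)$. By Carathéodory's theorem it is a convex combination of at most $N$ points $\Phi(x_i)$. This gives a cubature measure with at most $N$ atoms. (This is the standard proof of Tchakaloff's bound.)

### 2.4. The upper bound at fixed strength

Put $m=2k\ge2$. Let $g$ be a standard Gaussian variable and $G$ a standard Gaussian vector in $\mathbb R^n$.

**Step 1: one coordinate.** *There are a prime $q$ and a function $f:\mathbb F_q\to\mathbb R$, depending only on $m$, such that*
$$\frac1q\sum_{a\in\mathbb F_q}f(a)^j=\mathbb E\,g^j\qquad(1\le j\le m).$$

For a probability measure $\mu$ on $\mathbb R$, consider the $m$ equations
$$\int Q^j\,d\mu=\mathbb E\,g^j\qquad(1\le j\le m)\tag{3}$$
in the $m$ coefficients of a polynomial $Q$ of degree less than $m$. The left sides are polynomials in these coefficients and in finitely many moments of $\mu$.

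When $\mu$ is the law of $g$, one solution is $Q(x)=x$. The derivative with respect to $Q$ at this solution is
$$R\longmapsto\big(j\,\mathbb E[g^{j-1}R(g)]\big)_{j=1}^m .$$
It is invertible: any $R$ in its kernel is orthogonal to all polynomials of degree less than $m$, including itself, so $R=0$.

By the implicit function theorem, (3) is solvable whenever the relevant moments of $\mu$ are close enough to those of $g$. By the law of large numbers, for a large prime $q$ this holds for the empirical measure of some sample $(g_a)_{a\in\mathbb F_q}$. Take $f(a)=Q(g_a)$.

**Step 2: $n$ coordinates.** *Some random vector $X\in\mathbb R^n$ takes at most $q^mn^{m-1}$ values and has the same moments of degree $m$ as $G$.*

Let $r$ be the least integer with $q^r>(qn)^{m-1}$. Choose $v_1,\dots,v_n\in\mathbb F_q^r$ in turn, each avoiding all linear combinations of at most $m-1$ of its predecessors. This is possible because there are at most $(qn)^{m-1}$ such combinations. Any $m$ or fewer of the $v_i$ are then linearly independent.

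For $\xi$ uniform in $\mathbb F_q^r$, any $m$ or fewer of the variables $v_i\cdot\xi$ are therefore independent and uniform. Put
$$X=\big(f(v_1\cdot\xi),\dots,f(v_n\cdot\xi)\big).$$
A monomial of degree $m$ involves at most $m$ coordinates, so by Step 1 it has the same mean at $X$ as at $G$. Also, $X$ takes at most $q^r\le q^mn^{m-1}$ values.

**Step 3: projection.** *If $X$ takes $N$ values and has the same moments of degree $m$ as $G$, there is a cubature measure of strength $m+1$ with at most $2N$ atoms.*

For $Y=X$ or $Y=G$, define a probability measure $\nu_Y$ on $S$ by
$$\int p\,d\nu_Y=\frac{\mathbb E\big[\,|Y|^m\big(p(Y/|Y|)+p(-Y/|Y|)\big)\big]}{2\,\mathbb E|Y|^m},$$
where $Y=0$ contributes nothing. Let $p$ be a monomial of degree $d\le m+1$. Its integral is $0$ if $d$ is odd, and is
$$\mathbb E\big[|Y|^{m-d}p(Y)\big]\big/\,\mathbb E|Y|^m$$
if $d$ is even. This depends only on the moments of $Y$ of degree $m$, so $\nu_X$ and $\nu_G$ agree on $p$. Finally, $\nu_G=\sigma$ by orthogonal invariance, and $\nu_X$ has at most $2N$ atoms.

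Since $m+1\ge t$, the upper bound in part 2 holds with $C=2q^m$. This completes the proof of Theorem 1. ∎

**Remark.** The trace argument also gives the sharp weight bounds of [P, Theorem 4.1]. For $t=2k$, apply it to the space of all polynomial functions on $S$ of degree at most $k$. For $t=2k+1$, keep the homogeneous polynomials and replace (2) by
$$2w\,p(y)^2\le\int(1+\langle x,y\rangle)\,p(x)^2\,d\sigma(x)=\|p\|^2 .$$
This gives $w\le1/(2D)$.

Suppose that an atom $y$ has weight $w=1/(2D)$. The traces are continuous on $S$, are at most $1$ and average to $1$, so they all equal $1$. Hence some $p\ne0$ gives equality at $y$. This $p$ vanishes at every atom other than $\pm y$, and integrating $p^2$ gives $\nu(\{-y\})=w$.

## 3. Supplement: proof of Theorem 2

A *sign* is a uniform $\pm1$ variable. A *sign sum* is a finite linear combination of independent signs. Kuperberg [K1] used sign sums and binary codes to construct cubature formulas of optimal order on the cube. This does not work for the Gaussian, because a nonzero sign sum has negative fourth cumulant.

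We use *switches* instead. A switch equals one of two sign sums $A,B$, selected by an independent fair coin. We first show that a sum of independent switches can match the Gaussian moments. Write $F_j$ for the coefficient of $z^j$ in a power series $F$.

**Lemma 3.** *Let $\mathcal S$ be a set of real power series without constant term, closed under addition and under $F(z)\mapsto F(cz)$ for $c\ge0$. Let $1\le a\le k$. If each of $F_a,\dots,F_k$ takes both positive and negative values on $\mathcal S$, then $(F_a,\dots,F_k)$ takes every value in $\mathbb R^{k-a+1}$.*

*Proof.* For $k=a$, rescale. For $k>a$, use induction, and call $F_a,\dots,F_{k-1}$ the lower coefficients.

For $a\le i<k$, there is $F\in\mathcal S$ with any prescribed $F_i$ and all other lower coefficients zero. For a positive integer $M$, the series $MF(M^{-1/i}z)$ lies in $\mathcal S$ and has the same lower coefficients. Its $k$-th coefficient $M^{1-k/i}F_k$ tends to $0$ as $M\to\infty$. Summing over $i$, we attain any lower coefficients with an arbitrarily small $k$-th coefficient.

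We can therefore cancel the lower coefficients of any element with $F_k\ne0$ without changing the sign of $F_k$. After rescaling, we attain any $k$-th coefficient with zero lower coefficients. Adding such an element to one with prescribed lower coefficients finishes the induction. ∎

**Lemma 4.** *For each $k\ge1$, some finite sum $Z$ of independent switches has the same first $2k$ moments as $g$.*

*Proof.* For $k=1$, take a single sign. Now let $k\ge2$. For a symmetric variable $X$ with finitely many values, define the power series
$$K^X(z)=\log\mathbb E\cosh(\sqrt z\,X).$$
It is additive over independent sums, and $K^{cX}(z)=K^X(c^2z)$. We want $K^Z\equiv z/2$, where congruences are modulo $z^{k+1}$.

For a sign $\varepsilon$, the product formula for $\cosh$ gives
$$K^\varepsilon(z)=\sum_{l=1,3,5,\dots}\log\Big(1+\frac{4z}{\pi^2l^2}\Big).$$
Thus $K^\varepsilon_j\ne0$ for all $j\ge1$, and $K^\varepsilon_2<0$.

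To a pair $(A,B)$ of sign sums attach
$$\Sigma=\tfrac12(K^A+K^B),\qquad\Delta=\tfrac12(K^A-K^B).$$
Both series are additive over independent pairs. Swapping $A$ and $B$ fixes $\Sigma$ and negates $\Delta$. By Lemma 3 with $a=1$, the coefficients $\Delta_1,\dots,\Delta_k$ can be prescribed arbitrarily. The switch between $A$ and $B$ has series
$$K=\log\frac{e^{K^A}+e^{K^B}}2=\Sigma+\log\cosh\Delta=\Sigma+\frac{\Delta^2}2-\frac{\Delta^4}{12}+\cdots.\tag{4}$$

We claim that for $2\le j\le k$, the coefficient $K_j$ takes both positive and negative values on switches.

- Let $j=2$. A single sign gives a negative value. The sum of $M$ independent copies of a pair with $\Delta\equiv z$ gives $K_2=M^2/2+O(M)$, which is positive for large $M$.
- Let $j\ge3$. Take a pair with $\Delta\equiv z^{j-1}$, put $\alpha=\Sigma_j$, and fix $L>|\alpha|$. Add $M$ independent copies of it, all swapped or all unswapped, to a fixed pair with $\Delta\equiv Lz$. The result has $\Delta\equiv Lz\pm Mz^{j-1}$. By (4), $K_j=(\alpha\pm L)M+\beta$ with $\beta$ independent of $M$. For large $M$ these two values have opposite signs.

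By Lemma 3 with $a=2$, some sum $Z_0$ of independent switches has $K^{Z_0}_j=-K^\varepsilon_j$ for $2\le j\le k$. Add an independent sign $\varepsilon$ and normalize the variance to $1$. The result $Z$ satisfies $K^Z\equiv z/2$. ∎

We also need the standard binary BCH construction [ABI], whose proof we recall.

**Lemma 5.** *For integers $L\ge1$ and $b\ge0$, there are $L$ signs that are $(2b+1)$-wise independent, on a probability space with at most $2(2L)^b$ points.*

*Proof.* Choose $d$ with $L<2^d\le2L$. For $x\in\mathbb F_{2^d}$ put
$$v_x=(1,x,x^3,\dots,x^{2b-1})\in\mathbb F_2\times\mathbb F_{2^d}^{\,b}\cong\mathbb F_2^{1+bd}.$$
Suppose that $\sum_{x\in T}v_x=0$ with $1\le|T|\le2b+1$. Repeated squaring gives $\sum_{x\in T}x^i=0$ for $0\le i\le2b$, contradicting the invertibility of the Vandermonde matrix. So any $2b+1$ or fewer of the $v_x$ are linearly independent over $\mathbb F_2$. Take $L$ of the signs $(-1)^{v_x\cdot\xi}$, with $\xi$ uniform in $\mathbb F_2^{1+bd}$. ∎

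*Proof of Theorem 2.* The variable of Lemma 4 has the form $Z=\sum_l c_l\varepsilon_l$. Here the $\varepsilon_l$ are independent signs, and each coefficient $c_l$ depends on at most one coin. A vector of $n$ independent copies of $Z$ has the same moments of degree $2k$ as $G$. It uses $O_k(n)$ signs and $O_k(n)$ coins.

Replace the signs by a $2k$-wise independent family. Replace the coins by a $k$-wise independent family, independent of the signs. By Lemma 5, with $b=k$ and $b=\lfloor k/2\rfloor$, this can be done so that the resulting vector $X$ takes $O_k(n^{k+\lfloor k/2\rfloor})$ values.

The moments of degree $2k$ do not change. Indeed, each expands into terms
$$\mathbb E[c_{l_1}\cdots c_{l_{2k}}]\;\mathbb E[\varepsilon_{l_1}\cdots\varepsilon_{l_{2k}}],$$
where the indices now range over all $n$ copies. The second factor is unchanged, and it vanishes unless every index occurs an even number of times. In that case there are at most $k$ distinct indices. The first factor then involves at most $k$ coins, so it is unchanged too.

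Step 3 of Section 2.4, applied to $X$, gives the required measure. ∎
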